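# Long-Term Coalitions in Repeated Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper characterizes what patient players can sustain when any coalition can commit to a long-term deviation. Without discounting, the classical answer is the β-core. I show that this answer fails under discounting and identify the set that replaces it, the *covert core*. Every strong equilibrium payoff lies in this set. In full-dimensional games with patient players, each of its strict points is supported by an exact strong equilibrium under which no coalition gains more than order $1-\delta$ after any history. That order cannot be improved. With transfers, I characterize exact strong perfect equilibrium payoffs. I also characterize approximate strong equilibrium payoffs under arbitrary public monitoring.

## 1 Introduction

The folk theorem describes the outcomes that patient players can protect against individual deviations. The corresponding question for groups goes back to Aumann (1959), who introduced strong equilibrium to study repeated games in which any coalition may adopt a new joint strategy. He obtained the β-core: the payoffs that each coalition, taken separately, can be prevented from improving upon. Rubinstein (1980) added the requirement that this immunity hold after every history. Neither result allows discounting.

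Ali and Liu (2026) allow discounting and a general class of stage games, but their coalitions can commit for only one period. They find that, unless players have equivalent utilities, every feasible and strictly individually rational payoff survives. This paper treats discounting and long-term deviations together. The answer differs from both of the earlier ones.

Consider an owner and two clerks. Each day, either clerk can unlock the safe, and the owner can watch only one of them. If the safe is unlocked, the unwatched clerk takes the money.

| | Clerk 1 | Clerk 2 | Owner |
|---|---|---|---|
| Locked | 1 | 1 | 4 |
| Unlocked, clerk 1 watched | 0 | 3 | 0 |
| Unlocked, clerk 2 watched | 3 | 0 | 0 |

*Table 1. Payoffs in the Clerks' Problem.*

The payoff $(1,1,4)$ is in the β-core. The owner already has her best outcome, and she can stop any group of clerks by watching one of its members. For patient players, it is also an equilibrium payoff in Ali and Liu's sense.

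Yet in every strong equilibrium, at every discount factor, the safe is unlocked every day. Suppose instead that the clerks' equilibrium payoffs satisfy $x_1+x_2<3$. If clerk 1 alone starts unlocking the safe daily, the clerks share a total of 3, of which clerk 1 must get at most $x_1$. If clerk 2 alone does so, he must get at most $x_2$, which leaves clerk 1 at least $3-x_2$. A suitable lottery over who does the unlocking therefore gives clerk 1 an amount strictly between $x_1$ and $3-x_2$. Both clerks gain.

The owner's difficulty is that she sees who deviates but not who has conspired. Punishing the visible deviator enriches his *silent partner*. The response to a deviation must therefore work at once against every coalition that could be behind it. The covert core turns this requirement into inequalities on the stage game.

Theorem 1 shows that the covert core is exactly the limit set of approximate strong, and of approximate strong perfect, equilibrium payoffs. It needs no genericity or dimension assumption. Theorem 2 sharpens this for strict points of the set. A single plan is then an exact strong equilibrium, an equilibrium in Ali and Liu's sense, and strong perfect up to a gain of order $1-\delta$. Theorem 3 removes this last error when utility is transferable. Theorem 4 allows mixed strategies, any family of coalitions, and any public signal of actions.

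Section 2 sets out the model. Section 3 studies the covert core, Section 4 adds transfers, and Section 5 adds hidden actions. Section 6 states what remains open. Proofs of the theorems and propositions are in the Appendix.

**Related Literature:** The closest results are those of Aumann (1959, 1961) and Rubinstein (1980). Rubinstein shows that perfection does not shrink the set of strong equilibrium payoffs under the limit of means, but can matter under overtaking. From this work I take the idea of punishing a growing set of observed deviators. Under long-run averages it is costless to wait for that set to stop growing. Under discounting it is not, as Example 1 shows. Horniaček (1996) approximates strong perfect equilibria in a class of discounted games. I know of no general characterization under discounting.

The stage game and the use of scapegoats come from Ali and Liu (2026); see also DeMarzo (1992). As I recall it, the 2019 version of Ali and Liu's paper obtained the set in Theorem 3, under the name used here, for one-period blocks with secret transfers by fully identified coalitions. For two players, efficient punishments are studied by Farrell and Maskin (1989), Baliga and Evans (2000), and Goldlücke and Kranz (2013).

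Renault and Tomala (2004) characterize undiscounted communication equilibria in which an individual deviator cannot be identified. My conditions adapt their idea of placing weights on the suspects, who here are coalitions with endogenous objectives. The proofs use approachability (Blackwell 1956), player-specific punishments (Fudenberg and Maskin 1986), deterministic time-sharing (Sorin 1986; Fudenberg and Maskin 1991), self-generating balls (Fudenberg, Levine, and Maskin 1994), and review phases (Radner 1985).

## 2 Model

There are $n\ge2$ players, forming the set $N$, with a common discount factor $\delta<1$. A coalition is a nonempty subset of $N$. I regard $\Delta(C)$, the probability vectors on $C$, as a subset of $\mathbb R^n$.

**The Stage Game.** The set of alternatives $A$ is compact and metrizable, and payoffs $v:A\to\mathbb R^n$ are continuous. Let $\mathcal V$ be the convex hull of $v(A)$. A set of players $S$ that blocks a default alternative $a$ can replace it with any element of $E_S(a)$. These correspondences are continuous and compact-valued, with $E_\emptyset(a)=\{a\}$, $E_N(a)=A$, and $E_S(a)\subseteq E_C(a)$ whenever $S\subseteq C$.

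In a strategic form game, $E_S(a)$ consists of the action profiles that agree with $a$ outside $S$. Voting and characteristic function games are other special cases.

**Outcomes, Histories, and Plans.** An outcome $(a',S)$ records the alternative chosen and the possibly empty set of players who blocked. A plan $\sigma$ assigns a default to each history of outcomes. I write $U(h)$ for the normalized discounted payoff vector if nobody blocks from history $h$ onward. The payoff of the plan is $U(\emptyset)$.

In a strategic form game, one may take $S$ to be the players whose actions differ from the default. The results thus cover the usual model in which only actions are observed.

**Agreements.** A *pure agreement* for coalition $C$ specifies, in every future period, a possibly empty set $S\subseteq C$ that blocks and the alternative it chooses. Members outside $S$ conform in that period. An *agreement* is a finite lottery over pure agreements. The *gain* of $C$ at $h$ is
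$$\Gamma_C(h):=\sup_y\ \min_{i\in C}\ \big(y_i-U_i(h)\big),$$
where $y$ ranges over the expected payoffs of $C$'s agreements starting at $h$.

**Solution Concepts.**

**Definition 1.** A plan is an **$\varepsilon$-strong equilibrium** if $\Gamma_C(\emptyset)\le\varepsilon$ for every $C$. It is an **$\varepsilon$-strong perfect equilibrium** if $\Gamma_C(h)\le\varepsilon$ for every $C$ and $h$. I drop the prefix when $\varepsilon=0$.

Gains are measured from the date of the agreement, as in Mailath, Postlewaite, and Samuelson (2005). Ali and Liu call a plan a *perfect coalitional equilibrium* (PCE) if there is no history at which a coalition can strictly benefit all its members by blocking once and then conforming. In a strategic form game, every PCE is subgame perfect.

## 3 What Payoffs Survive Long-Term Agreements?

### 3.1 The Covert Core

The payoffs that a coalition can reach form a convex set. So if $C$ cannot gain, there are weights $\lambda^C\in\Delta(C)$ such that no agreement raises the weighted sum of its members' payoffs. Scapegoating is the case in which one member carries all the weight.

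A deviation by $S$ is available to every coalition containing $S$. It therefore cannot raise any of those coalitions' weighted sums, or any average of them. For a *weight system* $\lambda=(\lambda^C)_C$ and $\theta\in\Delta(N)$, define
$$\Lambda_S:=\operatorname{co}\{\lambda^C:C\supseteq S\},\qquad m_S(\theta):=\min_{a\in A}\ \max_{a'\in E_S(a)}\theta\cdot v(a').$$

**Definition 2.** The set $\mathcal K_\varepsilon$ consists of the payoffs $x\in\mathcal V$ for which some weight system satisfies
$$\theta\cdot x+\varepsilon\ \ge\ m_S(\theta)\qquad\text{for every coalition }S\text{ and every }\theta\in\Lambda_S .$$
The **covert core** is $\mathcal K:=\mathcal K_0$.

The β-core imposes only the inequalities with $\theta=\lambda^S$. By separation, these say that each coalition faces some default at which no lottery over its options gives all its members more than $x$. The additional inequalities put weight on players who do not deviate.

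In the Clerks' Problem, $\theta=(\frac12,\frac12,0)$ lies between $\lambda^{\{1,2\}}$ and either $\lambda^{\{1\}}$ or $\lambda^{\{2\}}$. Each clerk can guarantee $\theta\cdot v=\frac32$ alone. Hence $x_1+x_2\ge3$ throughout $\mathcal K$.

The inequality for $S=N$ says that $x$ maximizes $\lambda^N\cdot y$ over $y\in\mathcal V$. Given this, $\lambda^N$ can be dropped from the other sets $\Lambda_S$, because
$$m_S\big((1-t)\theta+t\lambda^N\big)\le(1-t)\,m_S(\theta)+t\,m_N(\lambda^N).$$
The **strict covert core** $\mathcal K^\circ\subseteq\mathcal K$ consists of the $x\in\mathcal V$ for which some weight system satisfies $\lambda^N\cdot x=m_N(\lambda^N)$ and
$$\theta\cdot x>m_S(\theta)\qquad\text{for every }S\ne N\text{ and every }\theta\in\operatorname{co}\{\lambda^C:S\subseteq C\neq N\}.$$

### 3.2 A Folk Theorem for Strong Equilibrium

**Theorem 1.** *For every $\delta$ and $\varepsilon\ge0$, the payoff of every $\varepsilon$-strong equilibrium lies in $\mathcal K_\varepsilon$. Conversely, if $x\in\mathcal K$ and $\varepsilon>0$, then for all $\delta$ close enough to 1, some $\varepsilon$-strong perfect equilibrium has payoff $x$.*

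By compactness, the sets $\mathcal K_\varepsilon$ are closed and decrease to $\mathcal K$. Both notions therefore yield exactly the covert core as first $\delta\to1$ and then $\varepsilon\to0$. The next result makes the incentives exact, apart from an off-path error of the smallest possible order.

**Theorem 2.** *Suppose $\mathcal V$ has nonempty interior and $x\in\mathcal K^\circ$. There is a constant $M$ such that, for all $\delta$ close enough to 1, a single plan with payoff $x$ is*

*(a) a strong equilibrium;*

*(b) a PCE; and*

*(c) an $M(1-\delta)$-strong perfect equilibrium.*

Thus, for patient players, exact strong equilibrium payoffs lie between $\mathcal K^\circ$ and $\mathcal K$. Part (c) says that after any history, a conspiracy is worth at most a fixed lump sum, however long it lasts and however patient its members are. If organizing a group costs each member that lump sum, no group ever forms.

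The usual proof of the folk theorem rewards the punishers. That is dangerous here, because a punisher may be a silent partner. My construction instead lowers everyone's payoff after a block and lowers a scapegoat's payoff further. It first *contains* all coalitions consistent with the blocks seen so far. It then *isolates* the scapegoat, and finally *settles* the promised payoffs. Containment is long enough to outweigh whatever a coalition could collect by interrupting the later phases.

The next two examples concern the limits of these results. The first shows that the β-core fails even if coalitions cannot randomize.

**Example 1.** Players 1 and 2 each choose 0 or 1, and player 3 chooses Left or Right. Player 3 gets 1 if both others choose 0, and gets 0 otherwise. The payoffs of players 1 and 2 are:

| $(a_1,a_2)$ | $(0,0)$ | $(1,0)$ | $(0,1)$ | $(1,1)$ |
|---|---|---|---|---|
| Left | $0,0$ | $-1,3$ | $1,1$ | $1,1$ |
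| Right | $0,0$ | $1,-1$ | $0,0$ | $1,-1$ |

The payoff $(0,0,1)$ is in the β-core. Player 3 is at her maximum, Right stops both $\{2\}$ and $\{1,2\}$, and Left with $a_2=0$ stops $\{1\}$.

Take any plan with this payoff and any $\delta>3/4$, and let player 1 choose 1 forever. Let $l(t)$ be the normalized discounted weight of the periods before $t$ in which Left and $a_2=0$ are played. Player 1 earns $1-2l(\infty)$, so deterring her requires $l(\infty)\ge\frac12$. Since $l$ rises in steps smaller than $\frac14$, some date $t$ has $\frac14<l(t)<\frac12$.

Now let player 2 join her by choosing 1 from date $t$ onward. Player 1 earns $1-2l(t)>0$, and player 2 earns at least $4l(t)-1>0$. The pair gains by taking turns. ∎

The second example shows that the order $1-\delta$ in Theorem 2(c) cannot be improved.

**Example 2.** In a prisoner's dilemma, mutual work pays $(2,2)$ and mutual shirking pays $(0,0)$. A lone shirker gets 3, and her partner gets $-1$. Each player may also hand the other 3 units. The set $\mathcal V$ has nonempty interior, and $(2,2)\in\mathcal K^\circ$. Yet no $\varepsilon$-strong perfect equilibrium exists if $\varepsilon<1-\delta$.

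In such a plan, $U_i(h)\ge-\varepsilon>-1$ at every history. The pair can reach any point between $(5,-1)$ and $(-1,5)$, so $U_1(h)+U_2(h)\ge4-2\varepsilon$. A default with shirking would give a total of at most $4-2(1-\delta)$, so every default has both players work. Each player can then get at least 3 per period by shirking and giving nothing. This requires $U_1+U_2\ge6-2\varepsilon>4$, which is infeasible. ∎

### 3.3 Structural Properties

**When Does the β-Core Suffice?** Silent partners matter when the punishments for different coalitions conflict. Call $a^0$ a *common threat* if it attains the minimum in $m_C(\theta)$ for every $C$ and every $\theta\in\Delta(C)$.

**Proposition 1.** *If $n=2$ or the game has a common threat, then $\mathcal K$ is the β-core. In these cases, $x\in\mathcal K^\circ$ whenever its β-core inequalities hold strictly for all $C\ne N$.*

For instance, let player $i$ contribute $a_i\in[0,1]$ to a public good and receive $b\sum_ja_j-a_i$, where $1/n<b<1$. Contributing nothing is a common threat. With equal weights, $m_C(\lambda^C)=\max\{0,|C|b-1\}$. Full contribution pays each player $nb-1$, so it is in $\mathcal K^\circ$ and Theorem 2 applies.

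**Do Coalitions Need a Correlation Device?** Ordinary mixed strategies already impose the same limit.

**Proposition 2.** *Consider a strategic form game in which each player has at least two actions, and fix $\varepsilon>0$. For all $\delta$ close enough to 1, if no coalition can benefit all its members using independent behavior strategies, then the plan's payoff lies in $\mathcal K_\varepsilon$.*

## 4 What Can Transfers Achieve?

Now let a default also specify nonnegative transfers $T_{ij}$ from $i$ to $j$, so that player $i$ receives $v_i(a)+\sum_j(T_{ji}-T_{ij})$. Blockers choose their own outgoing transfers, and the other players pay as prescribed. Transfers are public. Each plan and each agreement must use bounded transfers, though the bound is unrestricted.

Write $x(C):=\sum_{i\in C}x_i$. Let $\hat x$ be the largest total payoff and $A^*$ the set of alternatives that attain it. Define
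$$\underline u^*_C:=\min_{a\in A^*}\ \max_{a'\in E_C(a)}\ \sum_{i\in C}v_i(a').$$
The *efficient β-core* consists of the $x$ with $x(N)=\hat x$ and $x(C)\ge\underline u^*_C$ for every $C$.

**Theorem 3.** *For every $\delta$, the payoff of every strong perfect equilibrium lies in the efficient β-core. Conversely, suppose $x(N)=\hat x$ and $x(C)>\underline u^*_C$ for every $C\neq N$. Then for all $\delta$ close enough to 1, some strong perfect equilibrium has payoff $x$.*

No error term appears. If any point satisfies the strict inequalities, such points are dense in the efficient β-core, which is then the limit set.

Transfers solve the problem of silent partners because the plan can order a suspected beneficiary to pay a third party. If she pays, she loses her gain. If she refuses, she exposes herself.

Under one-period blocking, Ali and Liu find that public transfers support every feasible and strictly individually rational payoff, whereas secret transfers protect coalitions. With long-term agreements, this distinction disappears. The necessity part of Theorem 3 holds with public transfers, and the plan in its converse never conditions on what blockers pay.

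## 5 What If Actions Are Hidden?

Consider a finite strategic form game without transfers. Players observe a public signal from a finite set $Y$, drawn from $\pi(\cdot\mid a)$, and $v$ denotes expected payoffs. A plan assigns a mixed action profile $\alpha$ to each public history.

Fix any nonempty family $\mathcal C$ of coalitions, such as those below a given size. An agreement is now any correlated strategy based on the public signals and the members' past actions. Definition 1 applies to coalitions in $\mathcal C$ at public histories.

Write $v(\gamma,\alpha)$ and $\pi(\gamma,\alpha)$ for the payoff and signal distribution when $C$ plays $\gamma\in\Delta(A_C)$ and the others follow $\alpha$. Given weights $(\lambda^C)_{C\in\mathcal C}$ and $q\in\Delta(\mathcal C)$, define
$$\phi_C(\alpha):=\max\big\{\lambda^C\cdot v(\gamma,\alpha):\ \pi(\gamma,\alpha)=\pi(\alpha)\big\},$$
$$\psi(q):=\inf_\alpha\ \max\Big\{\sum_{C\in\operatorname{supp}q}q_C\,\lambda^C\cdot v(\gamma^C,\alpha):\ \pi(\gamma^C,\alpha)\text{ is the same for all }C\in\operatorname{supp}q\Big\}.$$
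The first is what a coalition can take without being detected. The second is what several coalitions can secure, on average, while remaining indistinguishable from one another.

**Definition 3.** A payoff $x$ is in $\mathcal K^\pi_\varepsilon$ if there are weights and a finite lottery $p$ over mixed profiles such that

(i) $x=\mathbb E_p\,v(\alpha)$ and $\mathbb E_p\,\phi_C(\alpha)\le\lambda^C\cdot x+\varepsilon$ for every $C\in\mathcal C$;

(ii) $\psi(q)\le\sum_Cq_C\,\lambda^C\cdot x+\varepsilon$ for every $q\in\Delta(\mathcal C)$.

**Theorem 4.** *For every $\delta$ and $\varepsilon\ge0$, the payoff of every $\varepsilon$-strong equilibrium lies in $\mathcal K^\pi_\varepsilon$. Conversely, if $x\in\mathcal K^\pi_\varepsilon$ and $\eta>0$, then for all $\delta$ close enough to 1, some $(\varepsilon+\eta)$-strong perfect equilibrium has payoff within $\eta$ of $x$.*

*If $\mathcal C$ contains every coalition and $\pi$ is injective on $\Delta(A)$, then $\mathcal K^\pi_\varepsilon$ equals the set $\mathcal K_\varepsilon$ of the mixed extension of the stage game.*

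The characterization needs no identifiability assumption. Its last sentence covers the standard model with observed actions and unobserved mixing. It also shows that noise costs nothing in the limit if the signal has full rank.

## 6 Conclusion

Under discounting, it is not enough that each coalition could be punished if its membership were known. The punishment for an observed deviation must deter all the coalitions that might have arranged it. The covert core describes exactly when patient players can meet this requirement.

I have not characterized exact strong perfect equilibrium payoffs without transfers. They lie in $\mathcal K$, but Example 2 shows that there may be none even when $\mathcal K^\circ$ is nonempty. The results for hidden actions are approximate and concern public plans.

## A Appendix

Vector inequalities are coordinatewise, $e_i$ denotes a unit vector, and distances use the sup norm unless otherwise stated. "For $\delta$ near 1" means above a threshold that may depend on constants already chosen. In particular, discounting then changes any sum over a bounded number of periods by less than 1.

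Given $x\in\mathcal V$, put $f:=v-x$ and fix $B\ge1$ with $\|f(a)\|\le B$ for all $a$. The *excess* of a path is $\sum_t\delta^tf(a_t)$, so its payoff is $x$ plus $1-\delta$ times its excess. A *$C$-path* is a sequence of outcomes in which all blockers belong to $C$.

### A.1 Preliminary Results

**Lemma 1.** *$\Gamma_C(h)\le\varepsilon$ if and only if some $\lambda^C\in\Delta(C)$ satisfies $\lambda^C\cdot y\le\lambda^C\cdot U(h)+\varepsilon$ for the payoff $y$ of every agreement of $C$ at $h$.*

*Proof.* The condition $\Gamma_C(h)\le\varepsilon$ says that the convex set of agreement payoffs misses the open convex set $\{y:y_i>U_i(h)+\varepsilon\text{ for all }i\in C\}$. A separating vector must be nonnegative and vanish outside $C$. The converse is immediate. ∎

Say that $\lambda$ has *margin* $s\in[0,B]$ at $x$ if $\theta\cdot x-m_S(\theta)\ge s$ for all $S\ne N$ and all $\theta\in\operatorname{co}\{\lambda^C:S\subseteq C\ne N\}$.

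**Lemma 2.** *Suppose $\lambda$ has margin $s$. There is a constant $D$ and, for each coalition $S_0$, a rule for choosing defaults such that*
$$\sum_{t<k}\lambda^C\cdot f(a_t)\le D\sqrt k-sk$$
*for every $k$, every $C$ with $S_0\subseteq C\ne N$, and every $C$-path.*

I call this the *containment rule started at $S_0$*.

*Proof.* The rule keeps a set of suspects $S$, initially $S_0$. It also keeps a score $G_C$, initially zero, for each $C$ with $S\subseteq C\ne N$. If $S=N$, the default is arbitrary. Otherwise, take a probability vector $q$ proportional to the positive part $G^+$ (any $q$ if $G^+=0$), and choose a default that attains $m_S(\sum_Cq_C\lambda^C)$.

If all the period's blockers are suspects, add $g_C:=\lambda^C\cdot f(a_t)+s$ to each score. If not, add the new blockers to $S$ and reset the scores to zero.

In a period of the first kind, the margin gives $G^+\cdot g\le0$. Since $|g_C|\le2B$,
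$$\|(G+g)^+\|_2^2\le\|G^++g\|_2^2\le\|G^+\|_2^2+2^n\cdot4B^2. \tag{1}$$
So a run of at most $k$ such periods ends with every score at most $2B\,2^{n/2}\sqrt k$.

On a $C$-path, $S\subseteq C$ at all times. There are at most $n$ runs. They are separated by fewer than $n$ periods of the second kind, each with $\lambda^C\cdot f+s\le2B$. Hence $D:=2Bn(2^{n/2}+1)$ works. ∎

**Lemma 3.** *Let $Q$ be a polytope with $x+Q\subseteq\mathcal V$. There is a constant $K$ with the following property. For every $R>0$ and $\delta$ near 1, each $w\in RQ\cup\{0\}$ is the excess of a path whose continuation excesses $z_t$ all lie within $K$ of the segment from $0$ to $w$.*

It matters that $K$ does not depend on $R$. If $w\le0$, the lemma gives, for all $t$ and in every coordinate,
$$z_t\ge w-K\qquad\text{and}\qquad\sum_{r<t}\delta^rf(a_r)=w-\delta^tz_t\le K. \tag{2}$$

*Proof.* Choose alternatives $b_1,\dots,b_m$ whose payoffs have $x$ and $x+Q$ in their convex hull. Put $F(\xi):=\sum_k\xi_kf(b_k)$, and take a probability vector $p$ with $F(p)=0$. Let $\Xi$ consist of the $\xi\in\mathbb R^m$ with $\sum_k\xi_k=0$, with $\xi_k\ge-2m$ if $p_k>0$, and with $\xi_k\ge0$ if $p_k=0$. On $\Xi$ we have $\|F\|\le K:=4m^2B$.

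*Step 1.* For $\xi\in\Xi$, the distances of the coordinates above their lower bounds sum to at least $2m$. So some coordinate $k$ exceeds its bound by at least 2. Play $b_k$ and move to $\xi':=(\xi+p-e_k)/\delta$.

Then $F(\xi)=f(b_k)+\delta F(\xi')$. Also $\xi'\in\Xi$, provided $2m(1-\delta)$ is below every positive coordinate of $p$. Iterating gives a path with excess $F(\xi)$ and all continuation excesses within $K$ of zero. Taking $\xi=0$ settles the case $w=0$.

*Step 2.* For $w\in RQ$, write $w=F(\omega)$ with $\omega\ge0$ and $\sum_k\omega_k=R$. Schedule $\lfloor\omega_k\rfloor$ plays of $b_k$, label the $r$th of them $r/\omega_k$, and make all plays in increasing order of label. This takes $\ell\le R$ periods. If the latest label used is $\tau$, then $b_k$ has been played between $\tau\omega_k-1$ and $\tau\omega_k$ times.

Let $k_r$ be the index played in period $r$. For $t\le\ell$, put
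$$\omega^t:=\delta^{-t}\Big(\omega-\sum_{r<t}\delta^re_{k_r}\Big)\ge0.$$
For $\delta$ near 1, $\omega^t$ is within 2 of $(1-\tau)\omega$, and $\omega^\ell\in[0,2]^m$. Hence $\xi:=\omega^\ell-(\sum_k\omega_k^\ell)p$ lies in $\Xi$ and has $F(\xi)=F(\omega^\ell)$. Continue from $\xi$ as in Step 1. For $t\le\ell$, the resulting path has $z_t=F(\omega^t)$, which is within $2mB\le K$ of $(1-\tau)w$. ∎

### A.2 Proof of Theorem 1

*Part 1: Necessity.* Let $x$ be the payoff of an $\varepsilon$-strong equilibrium, and take the weights from Lemma 1 at the empty history. Fix $S$ and $\theta=\sum_{C\supseteq S}q_C\lambda^C\in\Lambda_S$. Let $S$ block in every period and choose an alternative that maximizes $\theta\cdot v$. The resulting payoff $y$ satisfies $\theta\cdot y\ge m_S(\theta)$.

This is an agreement for every $C\supseteq S$, so $\lambda^C\cdot y\le\lambda^C\cdot x+\varepsilon$ for each such $C$. Averaging with the weights $q_C$ gives $m_S(\theta)\le\theta\cdot x+\varepsilon$.

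*Part 2: Sufficiency.* Let $\lambda$ witness $x\in\mathcal K$. It has margin 0, and $\lambda^N\cdot f\le0$. Take the path with excess zero from Lemma 3, using $Q=\{0\}$.

The plan follows this path until some $S$ blocks. It then applies the containment rule started at $S$ for $L$ periods, after which it restarts the path. Its payoff is $x$, and its excess after any history has norm at most $BL+K$. So $\Gamma_N(h)\le(1-\delta)(BL+K)$.

Fix $C\ne N$ and a $C$-path from any history. The periods before the first block that starts a new containment phase contribute at most $BL+2K$ to the $\lambda^C$-weighted excess. Such blocks split the remainder into episodes of at least $L+1$ periods. By Lemma 2 and (2), each episode contributes at most $c_L:=B+D\sqrt L+1+K$, discounted to its start. Therefore
$$\Gamma_C(h)\le(1-\delta)(2BL+3K)+\frac{(1-\delta)\,c_L}{1-\delta^{L+1}}.$$
As $\delta\to1$, the right side tends to $c_L/(L+1)$, which is below $\varepsilon$ for large $L$. ∎

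### A.3 Proof of Theorem 2

**A Preliminary Result.** Let $\lambda$ witness $x\in\mathcal K^\circ$. By compactness, it has some margin $s>0$.

**Lemma 4.** *Some interior point of $\mathcal V$ is strictly below $x$ in every coordinate.*

*Proof.* If not, separation gives $\nu\in\Delta(N)$ with $\nu\cdot f(a)\ge0$ for all $a$. Let $C_1$ be the support of $\nu$, and subtract from $\nu$ the largest multiple of $\lambda^{C_1}$ that leaves it nonnegative. The support shrinks strictly. Repeating this step writes $\nu$ as a convex combination, with positive coefficients, of $\lambda^{C_1},\dots,\lambda^{C_r}$, where $C_1\supsetneq\dots\supsetneq C_r$.

If $C_r=N$, then $\nu=\lambda^N$. So $\nu\cdot f$ vanishes identically, which contradicts the nonempty interior of $\mathcal V$. Otherwise, let $\theta$ be the normalized combination of the terms with $C_k\ne N$. Since $m_{C_r}(\theta)<\theta\cdot x$, some $a$ has $\theta\cdot f(a)<0$. As $\lambda^N\cdot f(a)\le0$, it follows that $\nu\cdot f(a)<0$, a contradiction. ∎

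**Constants.** By Lemma 4, there is a cube $Q$ of strictly negative vectors, with center $d$ and radius $\rho>0$, such that $x+Q\subseteq\mathcal V$. Take $D$ and $K$ from Lemmas 2 and 3. Put $D':=D^2/(4s)$, so that $D\sqrt k-sk\le D'$ for all $k$. Choose integers $L_1$ and $L_2$, and then $R$, so that
$$sL_1-D\sqrt{L_1}\ge B+D'+2K+1, \tag{3}$$
$$sL_2-D\sqrt{L_2}\ge BL_1+B+K+2, \tag{4}$$
$$R\rho/2\ge B(L_1+L_2)+B+K+2. \tag{5}$$
Define $z^i:=Rd-(R\rho/2)e_i$. Then $z^j_j\le-R\rho/2$, and $z^i_j=z^j_j+R\rho/2$ for $i\ne j$.

**The Plan.** The plan keeps a promised excess $z$ and, after the first block, a scapegoat $i$. It has three phases.

- *Settlement* follows the path from Lemma 3 for some $w$, and the promise is that path's continuation excess. Play begins in settlement with $w=0$.
- *Containment* lasts $L_1$ periods and is followed by isolation.
- *Isolation* applies the containment rule started at $\{i\}$ for $L_2$ periods. It is followed by settlement, with $w$ equal to the promise at that time.

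A *trigger* is any block during settlement, or a block by some $S\ne\{i\}$ during isolation. After a trigger by $S$, a new containment phase begins, using the rule started at $S$. Blocks during containment do not restart that phase.

A scapegoat is *named* after each trigger, and after each block by some $S\ne\{i\}$ during containment. The new scapegoat $j$ is the least member of $S$ other than the current scapegoat. If there is no such member, then $j=i$; this happens only in settlement. Next period's promise is then $z^j$.

In all other periods of containment and isolation, including those in which $i$ blocks alone, the promise moves from $z$ to $(z-f(a'))/\delta$. Here $a'$ is the alternative actually chosen.

**The Plan Is Well Defined.** At most $L_1+L_2$ periods separate the latest naming from settlement. For $\delta$ near 1, each promise in that interval, including the final promise $w$, is within 1 of $z^i$ minus the undiscounted sum of $f$ since the naming. It is therefore within $B(L_1+L_2)+1\le R\rho/2$ of $z^i$. So it lies in $RQ$, and Lemma 3 applies to $w$. In particular, $w\le0$.

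In a completed isolation phase, only $i$ has blocked. Lemma 2 with $C=\{i\}$ and inequality (4) give
$$w_i\ \ge\ z^i_i-BL_1+(sL_2-D\sqrt{L_2})-1\ \ge\ z^i_i+B+K+1. \tag{6}$$

If nobody blocks, play reaches settlement and every promise is kept. Thus $U(h)=x+(1-\delta)z(h)$ at every history, and the plan's payoff is $x$.

**Part (b): One-Period Blocks.** If the scapegoat blocks alone during containment or isolation, the updating rule leaves her payoff unchanged. Any other block names some blocker $j$. Her excess is then at most $B+\delta z_j^j\le z^j_j+B+1$, for $\delta$ near 1. It suffices to show that the current promise satisfies $z_j\ge z^j_j+B+1$. There are three cases.

- No scapegoat has yet been named. Then $z_j\ge-K$ and $z^j_j\le-R\rho/2$, so (5) suffices.
- The current scapegoat is $i\ne j$. By (2), in every phase $z_j\ge z^i_j-B(L_1+L_2)-1-K$. Again (5) suffices.
- The current scapegoat is $j$, and play is in settlement. Then $z_j\ge w_j-K$ by (2), so (6) suffices.

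Every block thus has a member who does not gain, and the plan is a PCE.

**Parts (a) and (c): Long-Term Agreements.** Fix $C\ne N$ and a $C$-path. An *episode* runs from one trigger until just before the next, or forever if there is no next trigger. Within an episode, the scapegoat belongs to $C$. The episode's contributions to the sum of $\lambda^C\cdot f$ are bounded as follows.

- The trigger contributes at most $B$.
- Containment is always completed, and contributes at most $D\sqrt{L_1}-sL_1$.
- Isolation, whether completed or not, contributes at most $D'$.
- Discounting changes the total of these terms by less than 1.
- Settlement, if reached, contributes a discounted sum of at most $K$, by (2).

By (3), each episode contributes at most $-K$, discounted to its start.

Start at the empty history. If there is no trigger, the excess is zero. If the first trigger occurs at date $\tau$, the earlier periods contribute $-\delta^\tau\lambda^C\cdot z_\tau\le\delta^\tau K$. The first episode offsets this, and later episodes contribute negatively. Hence every agreement of $C$ has $\lambda^C\cdot y\le\lambda^C\cdot x$. The same holds for $N$, because $\lambda^N\cdot f\le0$. Lemma 1 gives (a).

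All promises have norm at most $Z:=K+\max_{w\in RQ}\|w\|$, which does not depend on $\delta$. Start at any history. Before the first trigger, there are at most $L_1+L_2$ periods of containment and isolation, followed by part of a settlement path. These contribute at most $B(L_1+L_2)+2Z$, and all episodes contribute negatively. Conforming yields a weighted excess of at least $-Z$. For $N$, every path has weighted excess at most zero. So (c) holds with $M:=B(L_1+L_2)+3Z$. ∎

### A.4 Proofs of Propositions 1 and 2

*Proof of Proposition 1.* If $n=2$, dropping $\lambda^N$ from $\Lambda_{\{i\}}$ leaves only the β-core inequality. If $a^0$ is a common threat and $\theta=\sum_{C\supseteq S}q_C\lambda^C$, then
$$m_S(\theta)\le\max_{a'\in E_S(a^0)}\theta\cdot v(a')\le\sum_Cq_C\max_{a'\in E_C(a^0)}\lambda^C\cdot v(a')=\sum_Cq_C\,m_C(\lambda^C).$$
So the β-core inequalities imply all the others, in both their weak and strict forms. ∎

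*Proof of Proposition 2.* Let $\bar v$ bound the absolute payoffs. List as $(S_k,\theta_k)$, for $k=0,\dots,r-1$, all pairs consisting of a coalition and a point of a finite $\eta$-net of $\Delta(N)$ in the $\ell_1$ norm.

In deviation $k$, everyone conforms before date $k$. At date $k$, one designated member of $S_k$ changes her action. From then on, $S_k$ maximizes $\theta_k\cdot v$ in each period. The payoff $y^k$ satisfies
$$\theta_k\cdot y^k\ge m_{S_k}(\theta_k)-2\bar v(1-\delta^r).$$

Coalition $C$ can implement any lottery over $\{k:S_k\subseteq C\}$ by independent mixing. If nobody has yet deviated at date $k$, the designated player does so with the appropriate conditional probability. The date of the first deviation tells the other members which deviation to continue.

Let $x$ be the plan's payoff. Separation gives $\lambda^C$ with $\lambda^C\cdot y^k\le\lambda^C\cdot x$ whenever $S_k\subseteq C$. For $\theta\in\Lambda_S$, choose $k$ with $S_k=S$ and $\|\theta_k-\theta\|_1\le\eta$. Then
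$$\theta\cdot x\ge\theta\cdot y^k\ge m_S(\theta)-2\bar v(\eta+1-\delta^r).$$
Take $\eta$ small and then $\delta$ near 1. ∎

### A.5 Proof of Theorem 3

*Part 1: Necessity.* Suppose that, from history $h$ onward, $C$ can generate a total of at least $c>\sum_{i\in C}U_i(h)$ in every period by blocking. Let it do so and pay nothing to outsiders. With bounded internal transfers, it can give each member, in every period, $U_i(h)$ plus an equal share of the difference. Then $\Gamma_C(h)>0$.

Applied to $N$, this shows that a strong perfect equilibrium has total payoff $\hat x$ at every history. So every default alternative is in $A^*$. Applied next to $C$ with $c=\underline u^*_C$, it gives $x(C)\ge\underline u^*_C$.

*Part 2: Sufficiency.* Let $H:=\{z\in\mathbb R^n:z(N)=0\}$. Let $W$ be a closed Euclidean ball in $x+H$ with center $x$ and radius $r>0$, small enough that $w(C)>\underline u^*_C$ for all $w\in W$ and $C\ne N$.

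Given a default $(a,T)$, a possibly empty set $S$, and $a'\in E_S(a)$, let $u^S(a')$ be the payoff vector when $a'$ is chosen, $S$ pays nothing, and the others pay as prescribed. Whatever $S$ actually pays, the total of any $C\supseteq S$ is at most its total under $u^S(a')$.

**Claim.** *For each unit vector $\theta\in H$, there is a default with $a\in A^*$ and a bounded family of vectors $d(w,S,a')\in H$, indexed by $w\in W$, $S\subseteq N$, and $a'\in E_S(a)$, such that*

*(i) $\theta\cdot d$ is positive and bounded away from zero;*

*(ii) $u^\emptyset(a)+d(w,\emptyset,a)=w$;*

*(iii) $\sum_{i\in C}\big(u_i^S(a')+d_i(w,S,a')\big)\le w(C)$ for all $C\supseteq S$.*

*Proof of the Claim.* Let $j$ minimize $\theta_j$, and let $\hat\theta\ge0$ be $\theta$ with $\theta_j$ subtracted from each coordinate. Then $\hat\theta\cdot d=\theta\cdot d$ on $H$. Let $P\ne N$ be the set of players at which $\theta$ is largest.

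First choose the default so that $\hat\theta\cdot(w-u^S(a'))$ is positive and bounded away from zero whenever $S\subseteq P$. There are two cases.

- If $\hat\theta$ vanishes outside $P$, use no transfers and an alternative that attains $\underline u^*_P$.
- Otherwise, some $k\notin P$ has $\hat\theta_k>0$. Use any $a\in A^*$ and a large transfer from $k$ to $j$. This transfer is paid whenever $S\subseteq P$.

Now put
$$d(w,S,a'):=w-u^S(a')-\Big(\hat x-\sum_iv_i(a')\Big)e_j+g_S .$$
Here $g_S:=0$ if $S\subseteq P$. Otherwise $g_S:=\kappa(e_p-e_i)$ for some $p\in P$ and $i\in S\setminus P$.

Then $d\in H$, and (ii) holds because $a\in A^*$. Property (iii) holds because the term in parentheses is nonnegative and $g_S(C)\le0$ for $C\supseteq S$. Finally, $\hat\theta_j=0$ and $\theta_p>\theta_i$, so (i) holds for large $\kappa$. ∎

Since the family is bounded, the construction for $\theta$ also works for nearby unit vectors. By compactness, finitely many constructions serve every $\theta$, with common bounds $\theta\cdot d\ge\eta>0$ and $\|d\|_2\le\bar d$.

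The plan's state is a point $w\in W$, initially $x$. In state $w$, it uses a construction that serves the direction $(x-w)/\|x-w\|_2$, or any construction if $w=x$. After outcome $(a',S)$, it moves to $w':=w+\tau d(w,S,a')$, where $\tau:=(1-\delta)/\delta$. Then
$$\|w'-x\|_2^2\le\|w-x\|_2^2-2\tau\eta\|w-x\|_2+\tau^2\bar d^{\,2}.$$
If $\|w-x\|_2\ge r/2$, this gives $w'\in W$ provided $\tau\bar d^{\,2}\le r\eta$. If $\|w-x\|_2<r/2$, then $w'\in W$ provided $\tau\bar d\le r/2$. Both conditions hold for $\delta$ near 1.

For any current payoff $u$, we have $(1-\delta)u+\delta w'=(1-\delta)(u+d)+\delta w$. By (ii), the payoff from conforming in state $w$ is therefore $w$. By (iii), along any $C$-path, $(1-\delta)$ times $C$'s current total plus $\delta w'(C)$ is at most $w(C)$. Summing over periods shows that no agreement raises $C$'s total payoff at any history. The plan uses finitely many transfer matrices, so it is a strong perfect equilibrium. ∎

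### A.6 Proof of Theorem 4

*Part 1: Necessity.* Let $\sigma$ be an $\varepsilon$-strong equilibrium with payoff $x$, and take weights as in Lemma 1.

Suppose that at each public history $h$, coalition $C$ plays a maximizer in the definition of $\phi_C(\sigma(h))$. The distribution of public histories is unchanged. So condition (i) holds for the discounted distribution of the profiles $\sigma(h)$. The mean of the bounded vector $(v(\alpha),(\phi_C(\alpha))_C)$ lies in the convex hull of its range, so this distribution can be replaced by a finite lottery.

For condition (ii), fix $q$. At each $h$, choose a tuple $(\gamma^C)$ that attains the maximum in the definition of $\psi(q)$ for $\alpha=\sigma(h)$. Each $C\in\operatorname{supp}q$ has an agreement that plays its component, and all these agreements induce the same distribution of public histories. The $q$-average of their weighted payoffs is therefore at least $\psi(q)$. By Lemma 1, it is at most $\sum_Cq_C\lambda^C\cdot x+\varepsilon$.

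*Part 2: Sufficiency.* Let $\lambda$ and $p$ witness $x\in\mathcal K_\varepsilon^\pi$, and put $c_C:=\lambda^C\cdot x+\varepsilon$. It suffices to prove the claim with errors bounded by a multiple of $\eta$ that depends only on the stage game.

*Step 1: Scores.* For $\mu>0$ and $\rho\in\Delta(Y)$, define
$$F_C(\alpha,\rho):=\max_{\gamma\in\Delta(A_C)}\big\{\lambda^C\cdot v(\gamma,\alpha)-\mu\|\pi(\gamma,\alpha)-\rho\|_1\big\}.$$
This is nonincreasing in $\mu$ and $\mu$-Lipschitz in $\rho$. I claim that for large $\mu$,
$$F_C(\alpha,\pi(\alpha))\le\phi_C(\alpha)+\eta\quad\text{for all }\alpha\in\operatorname{supp}p\text{ and }C\in\mathcal C, \tag{7}$$
$$\text{for every }q\text{, some }\alpha\text{ has }\ \max_\rho\sum_Cq_C\big(F_C(\alpha,\rho)-c_C\big)\le\eta. \tag{8}$$

As $\mu\to\infty$, the penalty forces the maximizers to satisfy the corresponding signal constraints in the limit. By compactness, $F_C(\alpha,\pi(\alpha))$ decreases to $\phi_C(\alpha)$, which gives (7).

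Likewise, for fixed $q$ and $\alpha$, the quantity $\max_\rho\sum_Cq_CF_C(\alpha,\rho)$ decreases to the constrained maximum in the definition of $\psi(q)$. By condition (ii), each $q$ therefore has some $\alpha$ and $\mu$ at which (8) holds strictly. The inequality persists for nearby $q$ and all larger $\mu$. A finite cover of $\Delta(\mathcal C)$ gives (8). Fix such a $\mu$.

*Step 2: The plan.* Divide time into rounds, each made up of $J$ stretches of $L$ periods. The prescribed profile is constant within a stretch. Let $\hat\rho$ denote the empirical distribution of signals in a stretch.

Fix a sequence $\alpha^1,\alpha^2,\dots$ in $\operatorname{supp}p$ whose frequencies converge to $p$. Each round begins by following this sequence, and continues to do so while every stretch passes the test $\|\hat\rho-\pi(\alpha^j)\|_1\le\eta/\mu$.

After the first failure, the plan accumulates the increments $F_C(\alpha,\hat\rho)-c_C-\eta$ for the rest of the round. In each stretch it chooses $\alpha$ from (8), with $q$ proportional to the positive part of the accumulated vector. The calculation in (1) bounds the accumulated increments above by $O(\sqrt J)$.

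By (7), each stretch that passes its test has $F_C(\alpha,\hat\rho)\le\phi_C(\alpha)+2\eta$. By condition (i), the partial sums of $\phi_C(\alpha^j)-c_C$ up to $J$ are uniformly bounded above by $o(J)$. The one failed stretch contributes $O(1)$. So for large $J$, and for every sequence of signals,
$$\frac1J\sum_{\text{stretches}}F_C(\alpha,\hat\rho)\le c_C+3\eta. \tag{9}$$
Fix such a $J$, large enough also that the average of $v(\alpha^1),\dots,v(\alpha^J)$ is within $\eta$ of $x$.

*Step 3: Incentives.* Consider any agreement of $C$ and a stretch with prescription $\alpha$. Let $\gamma_t$ be the distribution of $C$'s action in period $t$ given the entire past, and let $\bar\gamma$ be its average over the stretch. The expected average weighted payoff in the stretch is $\mathbb E[\lambda^C\cdot v(\bar\gamma,\alpha)]$.

The vector $\hat\rho-\pi(\bar\gamma,\alpha)$ is an average of $L$ martingale differences. Its expected $\ell_1$ norm is at most $\sqrt{|Y|/L}$. By the definition of $F_C$,
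$$\mathbb E\big[\lambda^C\cdot v(\bar\gamma,\alpha)\big]\le\mathbb E\big[F_C(\alpha,\hat\rho)\big]+\mu\sqrt{|Y|/L}.$$
Choose $L$ so that the last term is at most $\eta$, and so that conforming players pass all $J$ tests with probability at least $1-\eta$.

By (9), whatever happened before a round, $C$'s expected average weighted payoff in that round is at most $c_C+4\eta$. The expected average payoff from conforming is within $O(\eta)$ of $x$.

As $\delta\to1$, discounting within a round and the unfinished part of the current round become negligible, uniformly over histories. Hence $U(h)$ is within $O(\eta)$ of $x$ and $\Gamma_C(h)\le\varepsilon+O(\eta)$ at every public history.

*Part 3: Full Rank.* If $\pi$ is injective on $\Delta(A)$, equal signal distributions mean equal distributions of action profiles. Then $\phi_C(\alpha)=\lambda^C\cdot v(\alpha)$, so condition (i) says only that $x\in\mathcal V$.

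Given $q$, let $S$ be the intersection of the coalitions in its support, and let $\theta:=\sum_Cq_C\lambda^C$. Each $j\notin S$ lies outside one of these coalitions. So in any distribution that they can all induce, $j$ plays $\alpha_j$ independently of everyone else. Conversely, they can all induce any distribution in which only $S$ departs from $\alpha$.

If $S$ is nonempty, it follows that $\psi(q)=m_S(\theta)$ in the mixed extension. If $S$ is empty, then $\psi(q)=\min_\alpha\theta\cdot v(\alpha)\le\theta\cdot x$, and the condition is vacuous. Since $m_S$ is nondecreasing in $S$, condition (ii) is equivalent to the inequalities in Definition 2. ∎
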